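\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\der}{\partial}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\cdet}{cdet}
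\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Eigenspaces of the dynamical elliptic Bethe algebra]
{Eigenspaces of the dynamical elliptic Bethe algebra,\\
theta-polynomials, and diagonal harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dynamical elliptic Bethe algebra, Floquet eigenfunctions,
theta-polynomials, isospectral commuting variety, diagonal harmonics}

\begin{abstract}
Let $V[0]$ be the zero weight subspace of a tensor product of
finite-dimensional irreducible $\mathfrak{sl}_N$-modules. We determine every
joint eigenspace of the dynamical elliptic Bethe algebra acting on
$V[0]$-valued functions, with no genericity assumption. An eigenvalue is a
scalar differential operator whose monodromy gives a pair of commuting
matrices. We show that the eigenspace is dual to the ring of the fiber of the
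isospectral commuting variety over this pair. Consequently each ordering of
the multipliers is realized by exactly one Floquet eigenfunction, up to a
factor, and the Weyl group permutes the orderings. This extends to all $N$,
all modules, and all eigenvalues the correspondence of Thompson and Varchenko
between $\mathfrak{sl}_2$ Bethe eigenfunctions and ordered pairs of
theta-polynomials. The dimension of an eigenspace lies between $N!$ and
$(N+1)^{N-1}$, and both bounds are attained.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $V=\ox_{s=1}^nV_s$ be a tensor product of finite-dimensional irreducible
$\mathfrak{sl}_N$-modules attached to distinct points $z_1,\dots,z_n$ of the
curve $\C/(\Z+\tau\Z)$. V.\,Rubtsov, A.\,Silantyev, and D.\,Talalaev
\cite{RST} associated with these data an operator
\[
\D=\der_x^N+\sum_{k=1}^NS_k(x)\der_x^{N-k}.
\]
Its coefficients are commuting differential operators on $V[0]$-valued
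functions of $\la=(\la_1,\dots,\la_N)$. They generate the {\it dynamical
elliptic Bethe algebra} $\B$. Replacing the coefficients by their eigenvalues
on a joint eigenfunction $\Psi$ gives a scalar operator $\D_\Psi$.

D.\,Thompson and A.\,Varchenko \cite{TV} studied the map
$\Psi\mapsto\D_\Psi$ for $N=2$. For $V=(\C^2)^{\ox2m}$ they matched the Bethe
ansatz eigenfunctions with ordered pairs of theta-polynomials. They identified
the Weyl involution with the transposition of the pair, and showed that the
eigenvalues determine a Bethe eigenfunction up to this involution
\cite[Theorems 9.7, 10.3, 10.4]{TV}. These results assume that the two
theta-polynomials have different first multipliers and do not vanish at the
marked points. They concern only the eigenfunctions given by the ansatz.

\medskip
In this paper we determine the space of all eigenfunctions with a given
eigenvalue, for arbitrary $N$, $V$, $z$, $\tau$. An eigenvalue is encoded by
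an $N$-dimensional space $K$ of entire functions, on which the two periods act
by commuting matrices $A,B$. The eigenspace $\E_K$ carries an action of the
Weyl group and of the translations of $\la$ by periods. Our main result,
Theorem \ref{main}, is an isomorphism of modules
\begin{equation}\label{intro}
\E_K\;\cong\;R(A,B)^*,
\end{equation}
where $R(A,B)$ is the ring of the scheme-theoretic fiber of the isospectral
commuting variety over $(A,B)$. Thus the eigenspace depends only on the
monodromy, and not otherwise on the modules or on the marked points.

The first consequence is a multiplicity one theorem, Corollary \ref{bij}. Up
to a factor, Floquet eigenfunctions correspond bijectively to the spaces $K$
equipped with an ordering of the joint eigenvalues of $A,B$, and the Weyl
group acts on the ordering. If these joint eigenvalues are distinct, such an
object is an ordered $N$-tuple of theta-polynomials.

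The second consequence is that the multiplicity of an eigenvalue is not always
the order of the Weyl group. Corollary \ref{dims} gives
\[
N!\le\dim\E_K\le(N+1)^{N-1}.
\]
The lower bound is attained whenever $K$ contains only finitely many
theta-polynomials up to a factor. If $A,B$ are scalar, then $\E_K$ is the
module of diagonal harmonics and the upper bound is attained. We give a closed
formula for the dimension when $(A,B)$ is semisimple or has an $N$-dimensional
centralizer. For the remaining pairs we have \eqref{intro} and bounds, but no
closed formula.

\medskip
The main step is Theorem \ref{lead}: a Floquet eigenfunction has a nonzero
leading coefficient at $\la=0$. It is proved by merging the variables $\la_j$
one at a time and applying Liouville's theorem. It implies that the dual of
the bundle of eigenfunctions is a cyclic module. The Bethe ansatz, needed only
for generic eigenvalues, then identifies this module.

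Bethe eigenfunctions of the KZB operators \cite{FW} were constructed for every
simple Lie algebra by G.\,Felder and A.\,Varchenko \cite{FV}, and formula
\eqref{bethe} is a nested form of their construction. For the scalar elliptic
Calogero--Moser operator, generic eigenspaces and the variety of Floquet
eigenfunctions are studied in \cite{BEG,CEO}. The curve of second order
operators without logarithmic solutions is studied in \cite{CWW}, and
Wronskian descriptions of the nested elliptic Bethe equations in
\cite[Section 4]{K}. We know of no earlier description of the eigenspaces of
$\B$ at degenerate eigenvalues.

The use of Weyl modules to treat colliding points, and the aim of proving
cyclicity, come from the work of E.\,Mukhin, V.\,Tarasov, and A.\,Varchenko on
the rational Gaudin model \cite{MTV}. The exponent calculation in Theorem
\ref{lead} was suggested by the relation between KZB operators and Cherednik
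algebras \cite{CEE}. Along the way we need, and prove, that the isospectral
commuting variety is Cohen--Macaulay. This property was established over pairs
with a cyclic vector by M.\,Haiman \cite{H1}, for the normalization by
V.\,Ginzburg \cite{G}, and for the commuting scheme itself by J.\,Sempliner
and X.\,Yang \cite{SY}. The proof of Theorem \ref{main} uses none of these
results. The number $(N+1)^{N-1}$ comes from Haiman's theorem \cite{H2}.

\medskip
Section \ref{s:pre} fixes notation. In Section \ref{s:rst} we define $\D$ and
state the main theorem. Section \ref{s:vec} treats tensor powers of $\C^N$. In
Section \ref{s:wr} the marked points vary and collide. Section \ref{s:proof}
completes the proof, and Section \ref{s:app} contains the applications.

\section{Preliminaries}\label{s:pre}

\subsection{Theta functions}
Fix $\tau$ with $\operatorname{Im}\tau>0$. Let $\theta$ be the odd Jacobi
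theta function normalized by $\theta'(0)=1$. Put
\[
\rho=\theta'/\theta,\qquad
\si(x,w)=\frac{\theta(x+w)}{\theta(x)\theta(w)},\qquad \dot\si=\der_w\si .
\]
The function $\si$ is symmetric, and $\si(-x,-w)=-\si(x,w)$. Both $\rho$ and
$\si$ are $1$-periodic, while $\rho(x+\tau)=\rho(x)-2\pi i$ and
$\si(x+\tau,w)=e^{-2\pi iw}\si(x,w)$. Near $x=0$ we have
$\rho(x)=1/x+O(x)$ and $\si(x,w)=1/x+\rho(w)+O(x)$.

\subsection{Collected formulas}
We use Fay's identity and its standard degenerations:
\begin{align}
\si(x,u)\si(y,v)&=\si(x-y,u)\si(y,u+v)+\si(y-x,v)\si(x,u+v),\label{F0}\\
\si(x,w)\si(y,w)&=\si(x+y,w)\big(\rho(x)+\rho(y)\big)-\dot\si(x+y,w),\label{F1}\\
\si(x,w)\si(x,-w)&=\rho'(w)-\rho'(x).\label{F2}
\end{align}

\begin{lem}
Let $\varkappa=\rho(z-z')-\rho(z-t')+\rho(t-t')-\rho(t-z')$. Then
\begin{multline}\label{F3}
\si(z-z',w-w')\si(z'-t,w)\si(z-t',w')\\
-\si(t'-t,w-w')\si(z-t',w)\si(z'-t,w')
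=\varkappa\,\si(z-t,w)\si(z'-t',w').
\end{multline}
With all second arguments equal to $w$, we also have
\begin{multline}\label{F4}
\big(\rho(z-z')-\rho(t'-t)\big)\si(z-t')\si(z'-t)\\
+\si(z-t')\dot\si(z'-t)-\dot\si(z-t')\si(z'-t)
=\varkappa\,\si(z-t)\si(z'-t').
\end{multline}
\end{lem}

\begin{proof}
As functions of $z$, the two sides of \eqref{F3} have the same multipliers
$1,e^{-2\pi iw}$. Neither has a pole at $z=t$. Their residues agree at $z=z'$
by inspection, and at $z=t'$ by \eqref{F0}. Hence they are equal. Letting
$w'\to w$ gives \eqref{F4}.
\end{proof}

\subsection{Theta-polynomials}
Fix $m\ge1$ and define commuting operators
\[
(\sA f)(x)=(-1)^mf(x+1),\qquad
(\sB f)(x)=(-1)^me^{\pi im\tau+2\pi imx}f(x+\tau).
\]
A {\it theta-polynomial} of degree $m$ with {\it multipliers} $(a,b)$ is a
nonzero entire function with $\sA f=af$ and $\sB f=bf$. By
\cite[Section 7]{TV} it has the form
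\begin{equation}\label{tp}
f=\mathrm{const}\cdot e^{\nu x}\prod_{j=1}^m\theta(x-t_j),\qquad
a=e^\nu,\quad b=e^{\nu\tau+2\pi i\sum t_j}.
\end{equation}
Up to a factor, these functions form a connected complex manifold $P_m$.

An $N$-dimensional space $K$ of entire functions is {\it admissible} if $\sA$
and $\sB$ preserve it. Its Wronskian is then a theta-polynomial of degree
$Nm$. The operator
\[
D_K=\der_x^N+\sum_{k=1}^N\beta_k(x)\der_x^{N-k}
\]
with kernel $K$ commutes with $\sA$ and $\sB$.

\subsection{Commuting pairs}
Let $\fC$ be the reduced variety of commuting pairs $(A,B)$ in $GL_N$. By
\cite{MT} it is irreducible of dimension $N^2+N$, so the pairs with $N$
distinct joint eigenvalues are dense in it. Let $T=((\C^\times)^2)^N$, with
coordinates $(a_j,b_j)$ permuted by the symmetric group $\fS_N$.

The {\it isospectral commuting variety} $\fX\subset\fC\times T$ is the reduced
variety of triples $(A,B,\gamma)$ such that $\gamma$ lists the joint
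eigenvalues of $A,B$ with their multiplicities. We call $\gamma$ an {\it
ordering} of the joint eigenvalues. The map $\fX\to\fC$ is finite and its
fibers are $\fS_N$-orbits. Hence the triples with distinct joint eigenvalues
are dense in $\fX$. Put
\[
R(A,B)=\C[\fX]/\mathfrak m_{(A,B)}\C[\fX],
\]
where $\mathfrak m_{(A,B)}\subset\C[\fC]$ is the maximal ideal. This is a
finite-dimensional quotient ring of $\C[T]$, and its dual is a
$\C[T]\rtimes\fS_N$-module. For admissible $K$ we write
$R(K)=R(\sA|_K,\sB|_K)$.

\begin{lem}\label{inv}
The $\fS_N$-invariants of $R(A,B)^*$ form a line, and every nonzero submodule
contains this line.
\end{lem}

\begin{proof}
The algebra $\C[T]^{\fS_N}$ is generated by the sums $\sum_ja_j^pb_j^q$, which
equal $\operatorname{tr}A^pB^q$ on $\fX$. So $R(A,B)^{\fS_N}=\C$. A nonzero
submodule of the dual contains a functional $\eta$ with $\eta(1)\ne0$. The
average of $\eta$ over $\fS_N$ is a nonzero invariant.
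\end{proof}

\section{The RST-operator and its eigenspaces}\label{s:rst}

\subsection{Definition}
Let $N\ge2$, and let $E_{jl}$ be the standard basis of $\mathfrak{gl}_N$. Let
$\La_1,\dots,\La_n$ be nonempty partitions with at most $N$ parts and
$\sum|\La_s|=Nm$. Let $V=\ox_sV_{\La_s}$ be the product of the corresponding
irreducible modules. The subspace $V[0]$ of weight $(m,\dots,m)$ is the zero
weight subspace for $\mathfrak{sl}_N$. Let $z_1,\dots,z_n\in\C$ be distinct
modulo $\Z+\tau\Z$. Write
\[
\la_{jl}=\la_j-\la_l,\quad \der_j=\der/\der\la_j,\quad
Q_l=\sum_sE_{ll}^{(s)}-m,\quad \Pi=\prod_{j<l}\theta(\la_{jl}).
\]
The {\it RST-operator} is the column determinant
$\D=\cdet M=\der_x^N+\sum_kS_k(x)\der_x^{N-k}$, where
\begin{align*}
M_{jj}&=\der_x-\der_j-\sum_s\rho(x-z_s)E_{jj}^{(s)}
        -\sum_{l\ne j}\rho(\la_{jl})Q_l,\\
M_{jl}&=-\sum_s\si(x-z_s,\la_{lj})E_{jl}^{(s)},\qquad j\ne l .
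\end{align*}

Put $\varpi=\prod_s\theta(x-z_s)^{|\La_s|}$. Then
$\varpi^{-1/N}M\varpi^{1/N}$ is the matrix of \cite[Section 3]{TV} for the
dual $\mathfrak{sl}_N$-modules, on which
$e_{lj}=-E_{jl}+\delta_{jl}|\La_s|/N$. This conjugation does not change the
algebra $\B$ generated by the $S_k(x)$ and the identity. We use the following
theorem.

\begin{thm}[\cite{RST}, see {\cite[Theorem 3.1]{TV}}]
The $S_k(x)$, for all $k$ and $x$, commute as differential operators on
$V[0]$-valued functions of $\la\in\C^N$.
\end{thm}

We have $S_1(x)=-\sum_j\der_j-\varpi'/\varpi$. The setting of \cite{TV}, where
functions depend only on the differences $\la_{jl}$, is the case in which
$\sum_j\der_j$ has eigenvalue $\nu=0$.

\subsection{First properties}
Let $\psi_1,\dots,\psi_N$ be Grassmann variables and put
$\xi_l=\sum_j\psi_jM_{jl}$. Then $\xi_1\cdots\xi_N=\D\,\psi_1\cdots\psi_N$.
The next lemma is the Manin property of \cite{RST}. We check it in our
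conventions.

\begin{lem}\label{manin}
We have $\xi_l\xi_k+\xi_k\xi_l=0$ for all $l,k$.
\end{lem}

\begin{proof}
Since we may let marked points coincide, it suffices to treat tensor powers of
$\C^N$. Conjugation by $\Pi^m$ removes the constant $m$ from $Q_l$. Then
$\xi_l=\psi_l(\der_x-\der_l)+\sum_sr_l^{(s)}$, where, with $y=x-z_s$ and the
standard basis $v_a$ of $\C^N$,
\begin{equation}\label{r}
r_lv_a=-\rho(\la_{la})\psi_lv_a\quad(a\ne l),\qquad
r_lv_l=-\rho(y)\psi_lv_l-\sum_{j\ne l}\si(y,\la_{lj})\psi_jv_j .
\end{equation}
Terms from different factors anticommute. So we need $C_{lk}+C_{kl}=0$, where
$C_{lk}=\psi_l(\der_xr_k-\der_lr_k)+r_lr_k$. This is clear on $v_a$ for
$a\ne l,k$. The identity $(\der_y-\der_w)\si(y,w)=(\rho(w)-\rho(y))\si(y,w)$
gives $C_{ll}v_l=0$. For $l\ne k$, the coefficients of $\psi_l\psi_kv_l$ and
of $\psi_j\psi_kv_j$, $j\ne l,k$, in $(C_{lk}+C_{kl})v_l$ are
\begin{gather*}
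\rho'(y)-\rho'(\la_{lk})+\si(y,\la_{lk})\si(y,\la_{kl}),\\
\der_y\si(y,\la_{lj})-\si(y,\la_{lj})\big(\rho(\la_{lk})+\rho(\la_{kj})\big)
+\si(y,\la_{lk})\si(y,\la_{kj}).
\end{gather*}
They vanish by \eqref{F2} and \eqref{F1}.
\end{proof}

Let $\epsilon_j$ be the coordinate vectors of $\C^N$. For $w\in\fS_N$, acting
on $V$ through permutation matrices, put
\begin{gather*}
(\sa_j\Psi)(\la)=\Psi(\la+\epsilon_j),\qquad
(\sbb_j\Psi)(\la)=e^{2\pi i\sum_sz_sE_{jj}^{(s)}}\Psi(\la+\tau\epsilon_j),\\
(w\Psi)(\la)=\sgn(w)^m\,w\cdot\Psi(w^{-1}\la).
\end{gather*}
The last formula is the usual action of the Weyl group of $SL_N$. Letting
$a_j,b_j$ act by $\sa_j,\sbb_j$, we make the meromorphic $V[0]$-valued
functions a $\C[T]\rtimes\fS_N$-module. A joint eigenvector of $\C[T]$ is
called a {\it Floquet function}.

\begin{lem}\label{sym}
On $V[0]$-valued functions, $\D$ commutes with $\sA,\sB$ (acting in $x$), with
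$\sa_j,\sbb_j$, and with $\fS_N$.
\end{lem}

\begin{proof}
The operators $\sA$ and $\sa_j$ commute with $M$. On the entries of $M$,
conjugation by $\sB$ agrees with conjugation by
$\exp(2\pi i\sum_l\la_lQ_l)$, and conjugation by $\sbb_j$ agrees with
conjugation by $\exp(2\pi ixQ_j)$. Both exponentials are the identity on
$V[0]$. Conjugation by $w$ permutes the rows and columns of $M$
simultaneously. This preserves $\cdet M$ by Lemma \ref{manin}.
\end{proof}

\subsection{Main theorem}
An {\it eigenfunction} is a nonzero germ $\Psi$ of a holomorphic $V[0]$-valued
function, at a point where $\Pi\ne0$, such that
$\D(u(x)\Psi)=(\D_\Psi u)\Psi$ for a scalar operator $\D_\Psi$ and all $u$.

Let $\K(\La,z)$ be the set of admissible spaces $K$ with the following two
properties. The Wronskian of $K$ is $\mathrm{const}\cdot e^{\nu x}\varpi(x)$
for some $\nu$. The orders of vanishing at $z_s$ of the nonzero elements of
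$K$ are $\La_{s,j}+N-j$, $j=1,\dots,N$. Let $\E_K$ be the space consisting of
zero and the eigenfunctions with $\D_\Psi=D_K$.

\begin{thm}\label{main}
Let $N,\La,z,\tau$ be arbitrary.
\begin{enumerate}
\item[(i)] For every eigenfunction $\Psi$, the product $\Pi^m\Psi$ extends to
an entire function, and $\D_\Psi=D_K$ for some $K\in\K(\La,z)$.
\item[(ii)] For every $K\in\K(\La,z)$ there is an isomorphism of
$\C[T]\rtimes\fS_N$-modules
\[
\E_K\cong R(K)^* .
\]
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{s:vec}--\ref{s:proof}.

\section{Special case $V=(\C^N)^{\ox Nm}$}\label{s:vec}

In Sections \ref{s:vec} and \ref{s:wr} we have $n=Nm$ and
$V=(\C^N)^{\ox n}$. The standard basis $v_I$ of $V[0]$ is indexed by the maps
$I:\{1,\dots,n\}\to\{1,\dots,N\}$ that take every value $m$ times. Put
$I^{sp}=I\circ(s\,p)$ and $z_{sp}=z_s-z_p$. Up to additive constants, the KZB
operators are
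\begin{equation}\label{kzb}
(H_s\Psi)_I=\Big(\der_k+\sum_{p\ne s,\ I_p=k}\rho(z_{sp})\Big)\Psi_I
+\sum_{p:\ I_p\ne k}\si(z_{sp},\la_{kI_p})\Psi_{I^{sp}},\qquad k=I_s .
\end{equation}

\subsection{Laurent expansion of the RST-operator}

\begin{lem}\label{laur}
Let $\phi(x,\la)$ be $V[0]$-valued and holomorphic near $x=z_s$, and put
$y=x-z_s$. Then $G=y\D\phi$ is holomorphic, and $\der_xG=H_sG$ at $y=0$.
\end{lem}

\begin{proof}
Write $\phi=\sum_av_a\ox\phi_a$ with $v_a$ in the $s$-th factor. Write
$\xi_l=\xi_l'+r_l$, where $r_l$ acts in that factor by \eqref{r}, and
$\xi'_l=\sum_j\psi_jM'_{jl}$ acts in the other factors. By Lemma \ref{manin},
$\xi_1\cdots\xi_N=\xi_a\Xi_a$ with $\Xi_a=\pm\prod_{l\ne a}\xi_l$. By
\eqref{r} we have $\Xi_a(v_a\ox\phi_a)=v_a\ox\chi_a$, with $\chi_a$
holomorphic at $y=0$. For $k\ne a$, the relation $\xi_k\Xi_a=0$ gives
$\xi'_k\chi_a=\rho(\la_{ka})\psi_k\chi_a$.

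Put $\chi=\sum_a\chi_a$. The $v_k$-component of $\xi_1\cdots\xi_N\phi$ is
\[
\xi'_k\chi_k-\rho(y)\psi_k\chi_k-\sum_{a\ne k}\si(y,\la_{ak})\psi_k\chi_a
=-y^{-1}\psi_k\chi+\xi_k'\chi+O(y).
\]
Define a $V[0]$-valued function $\Phi=\sum_kv_k\ox\Phi_k$ by
$\psi_k\chi=\Phi_k\psi_1\cdots\psi_N$. Then
$\xi'_k\chi=\sum_jM'_{jk}\Phi_j\,\psi_1\cdots\psi_N$. At $y=0$, the sum
$\sum_jM'_{jk}\Phi_j$ is the $v_k$-component of $(\der_x-H_s)\Phi$. Hence
$G=-\Phi+y(\der_x-H_s)\Phi+O(y^2)$, and the lemma follows.
\end{proof}

Taking $\phi=y^{N-1}\Psi(\la)$ gives $G|_{y=0}=-(N-1)!\,\Psi$. So $H_s$ is a
linear combination of Laurent coefficients of the $S_k(x)$. In particular, the
$H_s$ are scalar on every eigenfunction.

\begin{lem}\label{nolog}
\begin{enumerate}
\item[(i)] If $\Psi$ is an eigenfunction, then $\D_\Psi=D_K$ with
$K\in\K(\La,z)$.
\item[(ii)] Let $K\in\K(\La,z)$, and let $h_s$ be numbers such that $D=D_K$
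satisfies
\begin{equation}\label{h}
\der_x(yDu)=h_s\,yDu\quad\text{at } y=x-z_s=0
\end{equation}
for all $s$ and all holomorphic $u$. If $H_s\Psi=h_s\Psi$ for all $s$, then
$\Psi\in\E_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{laur}, $D=\D_\Psi$ has at most simple poles and satisfies
\eqref{h}, where $H_s\Psi=h_s\Psi$. Its subleading coefficient is
$-\nu-\varpi'/\varpi$. For $u=\sum u_py^p$, the coefficient of $y^j$ in $yDu$
is $(j-1)\frac{(N-1+j)!}{j!}u_{N-1+j}$ plus a combination of earlier $u_p$. By
\eqref{h}, the equation for $j=1$ follows from the equation for $j=0$. So
$u_0,\dots,u_{N-2},u_N$ are free, and all solutions are holomorphic at the
regular singular point $z_s$. By Lemma \ref{sym}, the kernel is admissible.

(ii) Put $Yu=\D(u\Psi)-(D_Ku)\Psi$. Suppose that
$Y=Y_k\der_x^k+Y_{k-1}\der_x^{k-1}+\cdots$ with $Y_k\ne0$. Here $k<N$, and the
coefficients have at most simple poles. Since $Y$ commutes with $\sA,\sB$, the
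coefficients are $1$-periodic, $Y_k$ is elliptic in $x$, and
\[
Y_{k-1}(x+\tau)=Y_{k-1}(x)+2\pi i\,mkY_k.
\]
By Lemma \ref{laur} and \eqref{h}, if $yYu$ vanishes at $y=0$, then so does
its derivative. The choice $u=y^{k+1}$ gives $\Res_{z_s}Y_k=0$, so $Y_k$ does
not depend on $x$. The choice $u=y^k$ then gives $\Res_{z_s}Y_{k-1}=-Y_k$. On
the other hand, integration over a period parallelogram shows that the
residues of $Y_{k-1}$ add up to $-mkY_k$. Thus $n=mk$, a contradiction.
\end{proof}

\subsection{Bethe ansatz}
For $f=(f_1,\dots,f_N)\in P_m^N$ put $W_k=\Wr(f_1,\dots,f_k)$ and $W_0=1$. We
call $f$ {\it generic} if its pairs of multipliers are distinct and, after any
permutation of the $f_j$, each $W_k$ has simple zeros and no common zero with
$W_{k-1}$.

\begin{lem}\label{gen}
The nongeneric tuples form a proper analytic subset of $P_m^N$.
\end{lem}

\begin{proof}
Since $P_m^N$ is connected, it is enough to meet the conditions on zeros for
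one order. Suppose that $W_k$ has simple zeros. Take $f_{k+1}=e^{\nu x}g$,
where $gW_k$ has simple zeros. As $\nu\to\infty$ we have
$\nu^{-k}e^{-\nu x}W_{k+1}\to gW_k$. At a zero $t$ of $W_k$, the value
$e^{-\nu t}W_{k+1}(t)$ is a polynomial in $\nu$ with leading term
$-g(t)W_k'(t)\nu^{k-1}$. So any large $\nu$ will do.
\end{proof}

Let $f$ be generic, with $W_N$ vanishing at $z_1,\dots,z_n$. Put $n'=n-m$ and
write
\[
\frac{W_N}{W_{N-1}}=\mathrm{const}\cdot e^{\nu_Nx}\,
\frac{\prod_{s=1}^n\theta(x-z_s)}{\prod_{j=1}^{n'}\theta(x-t_j)} .
\]
For $N=1$ put $\Psi_f=e^{\nu_1\la_1}v_1^{\ox m}$. For $N>1$, let $\phi$ be the
function attached to $(f_1,\dots,f_{N-1})$ and the marked points $t_j$, and
put
\begin{equation}\label{bethe}
(\Psi_f)_I=\frac{e^{\nu_N\la_N}}{n'!}\sum_\iota G_\iota\,\phi_{I\circ\iota},
\qquad
G_\iota=\prod_{j=1}^{n'}\si\big(z_{\iota(j)}-t_j,\la_{I_{\iota(j)}N}\big).
\end{equation}
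The sum is over the bijections $\iota:\{1,\dots,n'\}\to\{s: I_s\ne N\}$.

\begin{thm}\label{ba}
Let $K$ be the span of $f_1,\dots,f_N$. Then $\Psi_f\in\E_K$, and the
eigenvalues of $\sa_j,\sbb_j$ on $\Psi_f$ are the multipliers of $f_j$. The
function $\Pi^m\Psi_f$ is entire and equals $\sum_Iv_I$ at $\la=0$.
\end{thm}

\begin{proof}
The last two assertions follow by induction from \eqref{bethe} and \eqref{tp}.
Let
\[
h_s=\nu_N+\sum_{p\ne s}\rho(z_{sp})-\sum_j\rho(z_s-t_j)
\]
be the constant term of $(\ln W_N/W_{N-1})'$ at $z_s$. We have
$D_K=(\der_x-(\ln W_N/W_{N-1})')D'$ with $D'$ regular at $z_s$, so \eqref{h}
holds. By Lemma \ref{nolog} it remains to prove $H_s\Psi_f=h_s\Psi_f$. This is
clear for $N=1$. Assume the corresponding equations $H'_j\phi=h'_j\phi$.

The function $W_NW_{N-2}/W_{N-1}^2$ is, up to a factor, the derivative of
$\Wr(f_1,\dots,f_{N-2},f_N)/W_{N-1}$. So it has no residue at $t_j$. This
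gives the Bethe equations
\begin{equation}\label{bae}
h_j'+\sum_{i\ne j}\rho(t_j-t_i)-\sum_{p}\rho(t_j-z_p)=\nu_N .
\end{equation}
We now compute $(H_s\Psi_f)_I$, omitting the factor $e^{\nu_N\la_N}/n'!$. Let
$G_\iota^{[p]}$ be $G_\iota$ with $\si$ replaced by $\dot\si$ in the factor
containing $z_p$.

Suppose that $I_s=N$. The derivative $\der_N$ produces $\nu_N$ and the terms
$-G_\iota^{[p]}$. For $p=\iota(j)$, combine this term with the $p$-th term of
the last sum in \eqref{kzb}. By \eqref{F1}, with $w=\la_{I_pN}$,
\[
\si(z_{sp},-w)\si(z_s-t_j,w)-\dot\si(z_p-t_j,w)
=\si(z_p-t_j,w)\big(\rho(z_{sp})-\rho(z_s-t_j)\big).
\]
Adding over $j$ gives the eigenvalue $h_s$.

Suppose that $I_s=k<N$, and put $j=\iota^{-1}(s)$. Express
$\der_k\phi_{I\circ\iota}$ by the equation $H'_j\phi=h'_j\phi$, and write
\[
\der_kG_\iota=mG_\iota^{[s]}
+\sum_{p\ne s,\ I_p=k}\big(G_\iota^{[p]}-G_\iota^{[s]}\big).
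\]
Apart from the terms $h'_jG_\iota\phi_{I\circ\iota}$, we group everything by
the index $p\ne s$.

If $I_p=N$, combine the $p$-th term of \eqref{kzb} with one of the $m$ copies
of $G_\iota^{[s]}$. By \eqref{F1} the result is
$\sum_\iota(\rho(z_{sp})-\rho(t_j-z_p))G_\iota\phi_{I\circ\iota}$.

If $I_p\ne N$, put $i=\iota^{-1}(p)$. Combine the $p$-th term of \eqref{kzb},
the $i$-th term of $H'_j$ taken with a minus sign, and, when $I_p=k$, the term
$G_\iota^{[p]}-G_\iota^{[s]}$. After the substitution
$\iota\mapsto(s\,p)\circ\iota$, the coefficient of $\phi_{I\circ\iota}$
contains the left side of \eqref{F3} if $I_p\ne k$, and of \eqref{F4} if
$I_p=k$. Here $(z,z',t,t')=(z_s,z_p,t_j,t_i)$, $w=\la_{kN}$, and
$w'=\la_{I_pN}$. The result is $\sum_\iota\varkappa\,G_\iota\phi_{I\circ\iota}$.

Altogether, $G_\iota\phi_{I\circ\iota}$ is multiplied by
\[
h'_j+\sum_{p\ne s}\big(\rho(z_{sp})-\rho(t_j-z_p)\big)
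+\sum_{i\ne j}\big(\rho(t_j-t_i)-\rho(z_s-t_i)\big).
\]
This equals $h_s$ by \eqref{bae}.
\end{proof}

\subsection{The leading coefficient of a Floquet eigenfunction}
If $\Pi^m\Psi$ is entire, let $\ell(\Psi)$ be the arithmetic mean of the
coordinates of $(\Pi^m\Psi)(0)$. The functional $\ell$ is $\fS_N$-invariant,
and $\ell(\Psi_f)=1$.

\begin{thm}\label{lead}
If $\Psi$ is a Floquet eigenfunction and $\Pi^m\Psi$ is entire, then
$\ell(\Psi)\ne0$.
\end{thm}

\begin{proof}
For a nonempty set $C\subset\{1,\dots,N\}$, let $\Psi^C$ be the restriction of
$\Psi\prod_{i<l,\ i,l\in C}\theta(\la_{il})^m$ to the subspace where all
$\la_i$, $i\in C$, have a common value $u$. Consider the property
\begin{itemize}
\item[$(*)_C$] $\Psi^C_{I^{sp}}=\Psi^C_I$ whenever $I_s,I_p\in C$.
\end{itemize}
It is trivial for $|C|=1$. Assume $(*)_C$, and let $j\notin C$. We claim that
$(*)_{C\cup j}$ holds, and that if $\Psi^{C\cup j}=0$, then $\Psi^C$ vanishes
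along $u=\la_j$.

We may assume $\Psi^C\ne0$. Put $\varepsilon=\la_j-u$ and write
$\Psi^C=\varepsilon^d(v+O(\varepsilon))$ with $v\ne0$. The $I$-component of
$H_s\Psi=h_s\Psi$ with $I_s=j$ involves only the derivative $\der_j$, and its
coefficients are regular at generic points of our subspace. So it holds for
$\Psi^C$. Its leading term is
\[
d\,v_I+\sum_{p:\ I_p\in C}v_{I^{sp}}=0 ,
\]
where $v_I$ now denotes a coordinate of $v$.

Fix the sets $I^{-1}(l)$ for $l\notin C\cup j$, and let $L$ be the complement
of their union. By $(*)_C$, the coordinate $v_I$ depends only on the
$m$-element set $J=I^{-1}(j)\subset L$. Our equation becomes
\[
(1-d)\,v_J=\sum_{p\in L\setminus(J\setminus s)}v_{(J\setminus s)\cup p}
\qquad\text{for every } s\in J .
\]
The right side depends only on $J\setminus s$. If $d\ne1$, then $v_J$ is
therefore unchanged when one element of $J$ is replaced, so it does not depend
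on $J$. Since $v\ne0$, this forces $d=-m|C|$. In that case
$\Psi^{C\cup j}=\pm v$ is nonzero and has the required symmetry. If $d=1$,
then $\Psi^{C\cup j}=0$ and $\Psi^C$ vanishes along $u=\la_j$. The claim is
proved, and $(*)_C$ holds for all $C$.

Now take $C$ maximal with $\Psi^C\ne0$, and suppose that
$C\ne\{1,\dots,N\}$. Consider a coordinate of $\Psi^C$ as a function of $u$,
with the other variables generic. Since $\Psi$ is a Floquet function, this
function is multiplied by constants under $u\mapsto u+1$ and
$u\mapsto u+\tau$. Its only possible poles are the translates of the $\la_j$,
$j\notin C$, and by the claim it vanishes at those points. A nonzero
meromorphic function with constant multipliers has equally many zeros and
poles in a period parallelogram. Hence $\Psi^C=0$, a contradiction.

Thus $C=\{1,\dots,N\}$. Since $\Psi$ is an eigenfunction of $\sum_j\der_j$, we
have $\Psi^C=e^{\nu u}(\Pi^m\Psi)(0)$. So $(\Pi^m\Psi)(0)\ne0$, and all its
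coordinates are equal by $(*)_C$.
\end{proof}

It follows that $w\Psi_f=\Psi_{wf}$ for generic $f$. Indeed, the difference is
killed by $\ell$, and it would be a Floquet eigenfunction if it were nonzero.

\section{Elliptic Wronski map}\label{s:wr}

Fix $z^0\in\C^n$ such that any two coordinates congruent modulo $\Z+\tau\Z$
are equal. Let $Z$ be a small connected neighborhood of $z^0$ in $\C^n/\fS_n$.
Fix $x_0$ not congruent to any coordinate of a point of $Z$. Put
$\Omega=Z\times\C^N$.

\subsection{Spaces $X$ and $\tilde X$}
For $(A,B)\in\fC$, consider the row vectors $F$ of $N$ entire functions with
$\sA F=FA$ and $\sB F=FB$. They are the sections of an iterated extension of
$N$ line bundles of degree $m$ on the elliptic curve. Its $H^1$ vanishes, so
these $F$ form a vector bundle $\mathcal F$ of rank $n$ over $\fC$.

Let $X$ be the set of admissible spaces with Wronskian
$\mathrm{const}\cdot e^{\nu x}\prod_s\theta(x-z_s)$, $z\in Z$. Each of them
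has a unique basis $F$ whose Wronski matrix at $x_0$ is the identity. This
identifies $X\times GL_N$ with an open subset of $\mathcal F$. Put
$\tilde X=X\times_\fC\fX$. Then $\tilde X\times GL_N$ is open in a vector
bundle over $\fX$. So $X$ and $\tilde X$ are reduced complex spaces of pure
dimension $n+N$, and the fiber of $\tilde X\to X$ over $K$ has the ring
$R(K)$.

The locus of distinct multipliers is dense in $\tilde X$ and is an open subset
of $P_m^N$. By Lemma \ref{gen}, the generic tuples are dense in $\tilde X$,
and the other points lie in a countable union of manifolds of smaller
dimension.

We record one more property:
\begin{equation}\label{cot}
\text{the differentials of the functions }\beta_k(x)
\text{ span every cotangent space of }X.
\end{equation}
Indeed, a first order deformation of $(A,B,F)$ that preserves $D_K$ and the
initial data at $x_0$ preserves $F$, and hence $A$ and $B$.

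We augment the Wronski map to
\[
\pi:\tilde X\to\Omega,\qquad
(K,\gamma)\mapsto\big(z;\beta_1(x_0),\dots,\beta_N(x_0)\big).
\]

\subsection{The bundle of solutions}
Let $\mathcal V$ be the vector bundle on $Z$ whose sections are the
$\fS_n$-equivariant holomorphic $V$-valued functions of $z$. Let $\mathcal U$
be its dual with respect to the standard bilinear form on $V$. Over points
with distinct coordinates, both have fiber $V$. The {\it currents}
$\sum_s\varphi(z_s)E_{jl}^{(s)}$, with $\varphi$ holomorphic near the $z_s$,
act on both bundles. Hence $\D$, $\sa_j$, $\sbb_j$, and $\fS_N$ act on
$\mathcal U[0]$-valued functions of $\la$. All their commutation relations
persist by continuity. Since $\sum_Iv_I$ is a section of $\mathcal V$, the
functional $\ell$ is still defined.

Fix $\la^0$ with $\Pi(\la^0)\ne0$. For $\omega=(z,c)\in\Omega$, let
$\cS_\omega$ be the space of germs at $\la^0$ of $\mathcal U_z[0]$-valued
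solutions of
\begin{equation}\label{sys}
S_k(x_0)\Psi=c_k\Psi,\qquad k=1,\dots,N.
\end{equation}
The principal part of $S_k(x)$ is $(-1)^ke_k(\der_1,\dots,\der_N)$, where
$e_k$ is the elementary symmetric polynomial. Let $q_1,\dots,q_{N!}$ be a
homogeneous basis of the polynomials over the symmetric polynomials. By
induction on the order, the products
\begin{equation}\label{basis}
q_i(\der)\,S_1(x_0)^{p_1}\cdots S_N(x_0)^{p_N}
\end{equation}
form a basis of the differential operators over the matrix functions. As the
$S_k(x_0)$ commute, \eqref{sys} is an integrable first order system for the
vector $(q_i(\der)\Psi)_i$. Its coefficients are holomorphic where $\Pi\ne0$.
So the spaces $\cS_\omega$ form a holomorphic vector bundle $\cS$ on $\Omega$
of rank $N!\dim V[0]$, and $\B$ acts on it.

\begin{lem}\label{asy}
Fix $z$ and distinct real numbers $\mu_1,\dots,\mu_N$. Let
$c_k=(-r)^ke_k(\mu)$, with $r>0$ sufficiently large.
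\begin{enumerate}
\item[(i)] If $z$ has distinct coordinates, then at least $\dim V[0]$ distinct
characters of $\B$ occur in $\cS_{z,c}$.
\item[(ii)] For every eigenfunction $\Psi\in\cS_{z,c}$, the monodromy of
$\D_\Psi$ along a horizontal period has $N$ distinct eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
Use $r^{-\deg q_i}(q_i(\der)\Psi)(\la^0)$ as coordinates on $\cS_{z,c}$. Let
$L$ be an operator of order at most $k$ that commutes with the system. Expand
$q_i(\der)L$ in the basis \eqref{basis}. This shows that $r^{-k}L$ has a limit
as $r\to\infty$. The limit is the direct sum of the values of the order $k$
symbol of $L$ at $\la^0$ and at the $N!$ permutations of $\mu$. So the limits
of the $H_s/r$ have the joint eigenvalues $(\mu_{I_s})_s$ for all $I$. This
proves (i).

The operator $S_k(x)-S_k(x_0)$ has order less than $k$. Hence the coefficients
of $\D_\Psi$ are $c_k+O(r^{k-1})$, uniformly on a horizontal line that avoids
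the poles. In terms of $(u,u'/r,\dots,u^{(N-1)}/r^{N-1})$, after a constant
change of basis, the equation $\D_\Psi u=0$ becomes
\[
Y'=\big(r\operatorname{diag}\mu+P(x)\big)Y,\qquad \|P\|\le C_0,
\]
with $P$ periodic and $C_0$ independent of $r$. Let $\delta$ be real, with
$|\delta-r\mu_j|>C_0$ for all $j$. The function
$e^{-2\delta\operatorname{Re}x}\sum_j\sgn(r\mu_j-\delta)|Y_j|^2$ increases
strictly along every nonzero solution. So no monodromy eigenvalue has modulus
$e^\delta$. Scaling $P$ to zero, we find exactly one eigenvalue $a$ in each of
the disjoint annuli $\big|\ln|a|-r\mu_j\big|\le C_0$.
\end{proof}

\begin{lem}\label{act}
\begin{enumerate}
\item[(i)] For almost all $\omega$, the set $\pi^{-1}(\omega)$ consists of
generic tuples $f$, and the corresponding $\Psi_f$ form a basis of
$\cS_\omega$.
\item[(ii)] For all $\omega$ and all $\Psi\in\cS_\omega$, the function
$\Pi^m\Psi$ is entire. Thus $\C[T]\rtimes\fS_N$ acts on $\cS$, and $\ell$ is a
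holomorphic section of $\cS^*$.
\item[(iii)] The map $\pi$ is finite. The sheaf of algebras
$\A=\pi_*\cO_{\tilde X}$ acts on $\cS$ so that $\beta_k(x),a_j,b_j$ act by
$S_k(x),\sa_j,\sbb_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{asy}(i), some linear combination of the $S_k(x)$ has at
least $\dim V[0]$ distinct eigenvalues at one point of $\Omega$. Hence it does
so outside a proper analytic subset. The image of the nongeneric points of
$\tilde X$ has measure zero. So, by Lemma \ref{nolog}(i), for almost all
$\omega$ the fiber $\pi^{-1}(\omega)$ consists of generic tuples and has at
least $N!\dim V[0]$ points. By Theorem \ref{ba} the corresponding $\Psi_f$ lie
in $\cS_\omega$ and have distinct joint eigenvalues. So they form a basis.

(ii) A local section of $\cS$ continues analytically in $\la$ to the
complement of $\Pi=0$. By (i), for almost all $\omega$ the continuation is
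single-valued and $\Pi^m\Psi$ is entire. By continuity and the Cauchy formula,
the same holds for all $\omega$, with holomorphic dependence on $\omega$.

(iii) Generic tuples are dense. Taking limits of normalized eigenvectors, we
see that for every $(K,\gamma)\in\pi^{-1}(\omega)$ the character $D_K$ occurs
in $\cS_\omega$. So the fibers of $\pi$ are finite. Moreover, if
$\pi(K_i,\gamma_i)$ converges, then the coefficients of $D_{K_i}$ are locally
bounded away from the limiting marked points. Along a subsequence they
converge. Then the normalized bases $F_i$ converge away from those points, and
everywhere by the maximum principle. The limit defines a point of $X$. Thus
$\pi$ is proper, and hence finite.

By \eqref{cot}, the functions $\beta_k(x),a_j^{\pm1},b_j^{\pm1}$ separate the
points and tangent vectors of $\tilde X$. So they generate $\A$ over
$\cO_\Omega$. By (i), every relation among them holds for the corresponding
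operators on $\cS$.
\end{proof}

\subsection{Cyclicity}

\begin{thm}\label{cyc}
The map $\kappa:\A\to\cS^*$, $\alpha\mapsto\ell\circ\alpha$, is an
isomorphism.
\end{thm}

\begin{proof}
For generic $f$ we have $\kappa(\alpha)(\Psi_f)=\alpha(f)$. As $\tilde X$ is
reduced, $\kappa$ is injective. We prove surjectivity in four steps.

\smallskip
{\it Step 1: distinct marked points.} Let $\omega=(z,c)$, where $z$ has
distinct coordinates. The common kernel in $\cS_\omega$ of the functionals
$\ell\circ\alpha$ is an $\A$-submodule on which $\ell$ vanishes. If it were
nonzero, it would contain a Floquet eigenfunction, contrary to Theorem
\ref{lead}. By Nakayama's lemma, $\kappa$ is an isomorphism near $\omega$. In
particular, $\A$ is locally free there, so $\tilde X$ is Cohen--Macaulay over
$\omega$.

\smallskip
{\it Step 2: $\A$ is locally free everywhere.} Take any $(A,B)\in\fC$, and for
the moment take $m=N+2$. The vanishing of $H^1$ for line bundles of positive
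degree shows that the $N$-jet of $F\in\mathcal F_{(A,B)}$ at any point can be
prescribed arbitrarily. The Wronskian and its derivative are two different
maximal minors of this jet. They vanish together in codimension two. Since the
point varies on a curve, some $F$ has a Wronskian with only simple zeros.

Applying Step 1 to this $F$, we see that $\fX$ is Cohen--Macaulay over
$(A,B)$. Hence $\tilde X$ is Cohen--Macaulay for every $m$ and every $z^0$. It
is finite over the manifold $\Omega$ and has the same pure dimension. So $\A$
is locally free.

\smallskip
{\it Step 3: the section $f\mapsto\Psi_f$ of $\pi^*\cS$ extends
holomorphically to all tuples with distinct multipliers.} Work in a product
neighborhood in $P_m^N$. Let $\Sigma_j$ be the set where the tuple with $f_j$
omitted is not generic. It is a proper analytic subset and a cylinder in the
$j$-th direction. A hypersurface cannot be a cylinder in all $N$ directions,
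so $\bigcap_j\Sigma_j$ has codimension at least two. By the Riemann extension
theorems, it suffices to show that $\Psi_f$ is locally bounded outside each
$\Sigma_j$. Since $w\Psi_f=\Psi_{wf}$, we may take $j=N$.

Near a point outside $\Sigma_N$, the quantities $t_j,h'_j,\nu_N,\phi$ in
\eqref{bethe} are holomorphic, and the $t_j$ are distinct modulo the lattice.
Although a root $t_j$ may approach a marked point, the sums
$\sum_s\rho(z_s-t_j)$ stay bounded by \eqref{bae}.

We must bound $\langle g,\Psi_f\rangle$, for $\la$ near $\la^0$, where
$g=\sum g_Iv_I$ is a section of $\mathcal V[0]$. Over $\cO_Z$, these sections
are generated by those in which $g_I$ is a polynomial in the $z_s$ with
$I_s\ne N$. For such $g$, the pairing is a linear combination, with bounded
coefficients, of the sums
\[
\sum_\iota\prod_{j=1}^{n'}u_j(z_{\iota(j)}),\qquad
u_j(x)=x^{d_j}\si(x-t_j,\la_{k_jN}),
\]
where $d_j\ge0$, $k_j<N$, and $\iota$ runs over all injections into
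$\{1,\dots,n\}$. By inclusion and exclusion, such a sum is a polynomial in the
sums $\sum_su_J(z_s)$, where $u_J=\prod_{j\in J}u_j$. The poles of $u_J$ are
simple and are translates of the $t_j$. Congruent marked points are equal, so
near the marked points $u_J$ is a holomorphic function plus a linear
combination of the $\rho(x-t_j)$. The function and the coefficients depend
holomorphically on the parameters. Hence $\sum_su_J(z_s)$ is bounded.

\smallskip
{\it Step 4.} The bundles $\A$ and $\cS^*$ have the same rank. By Step 1, the
zero set of $\det\kappa$ lies in $\Delta\times\C^N$, where $\Delta\subset Z$
is the discriminant. As it is a hypersurface or empty, it has the form
$\Delta'\times\C^N$. So it is enough to find, for each $z$, one value of $c$
at which $\kappa$ is surjective.

By Lemma \ref{asy}(ii), we can choose $c$ so that all points of
$\pi^{-1}(z,c)$ have distinct multipliers. Let $\eta$ be a section of $\cS^*$
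near $(z,c)$. By Step 3, $\alpha(f)=\eta(\Psi_f)$ defines a section of $\A$.
By Lemma \ref{act}(i) we have $\kappa(\alpha)=\eta$.
\end{proof}

\begin{cor}\label{U}
For any $z\in Z$, the characters of $\B$ on $\mathcal U_z[0]$-valued functions
are the $D_K$ with $K\in X$ lying over $z$. The eigenspace of $D_K$ is
isomorphic to $R(K)^*$ as a $\C[T]\rtimes\fS_N$-module.
\end{cor}

\begin{proof}
Every eigenfunction lies in some $\cS_{z,c}$, so the first assertion follows
from Theorem \ref{cyc}. By that theorem and \eqref{cot}, the dual of the
eigenspace is $\cO_{\tilde X}/\mathfrak m_K\cO_{\tilde X}=R(K)$. The
isomorphism is $\fS_N$-equivariant because $\ell$ is invariant.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We rename the marked points of Theorem \ref{main} as $\zeta_1,\dots,\zeta_q$,
so that $V=\ox_{s=1}^qV_{\La_s}$. Let $z^0\in\C^{Nm}$ contain $\zeta_s$
exactly $n_s=|\La_s|$ times, and put $U=\mathcal U_{z^0}$. This space is dual
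to
\[
\bigotimes_s\big((\C^N)^{\ox n_s}\ox\mathrm{Co}_{n_s}\big)^{\fS_{n_s}},
\]
where $\mathrm{Co}_k$ is the coinvariant algebra of $\fS_k$. The coinvariant
algebra is a graded version of the regular representation. So the filtration
by degree can be refined to a filtration of $U$, stable under the currents,
with the following properties. Its quotients are products
$V'=\ox_sV_{\La'_s}$ with $|\La'_s|=n_s$, on which the currents act by
evaluation at the $\zeta_s$. Every such product occurs, in particular $V$.

For a subquotient $U'$ of this filtration, let $\cS_c(U')$ be the space of
$U'[0]$-valued solutions of \eqref{sys}. As before, it has dimension
$N!\dim U'[0]$. So the left exact functor $\cS_c$ is exact on these modules.
It follows from Lemma \ref{act} and Corollary \ref{U} that $\Pi^m\Psi$ is
entire for all $\Psi\in\cS_c(U')$, and that every character of $\B$ occurring
there is some $D_K$ with $K$ over $z^0$. The functor is compatible with the
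actions of $\B$ and $\C[T]\rtimes\fS_N$.

Near $y=x-\zeta_s=0$, on $V'$ the matrix $M$ is
$\delta_{jl}\der_y-E_{jl}^{(s)}/y$ plus regular terms without $\der_y$. The
Capelli determinant $\cdet\big((\alpha-N+l)\delta_{jl}-E_{jl}\big)$ is central
\cite{HU}. Evaluating it on a highest weight vector gives
\[
\D(y^\alpha\Psi)=y^{\alpha-N}
\Big(\prod_{l=1}^N(\alpha-\La'_{s,l}-N+l)\,\Psi+O(y)\Big).
\]
So $D_K$ can occur in $\cS_c(V')$ only if $K\in\K(\La',\zeta)$. Taking $V'=V$
proves (i).

Let $K\in\K(\La,\zeta)$ and $c_k=\beta_k(x_0)$. Let
$\mathcal G\subset\cS_c(U)$ be the generalized eigenspace of the character
$D_K$, and let $\E\subset\mathcal G$ be the eigenspace. By Corollary \ref{U},
$\E\cong R(K)^*$. Only the quotients $V'=V$ contribute to $\mathcal G$. So
there is a filtration $0=\mathcal G_0\subset\mathcal G_1\subset\dots\subset
\mathcal G_r=\mathcal G$ in which every quotient is isomorphic to the
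generalized eigenspace of $D_K$ in $\cS_c(V)$.

Put $\E_i=\E\cap\mathcal G_i$. Then $\E_1\cong\E_K$ is a nonzero submodule of
$R(K)^*$, and every $\E_i/\E_{i-1}$ embeds in $\E_K$. By Lemma \ref{inv}, each
nonzero quotient $\E_i/\E_{i-1}$ contains a nonzero $\fS_N$-invariant vector.
By the same lemma, the invariants of $\E$ are one-dimensional. Hence only the
first quotient is nonzero, and $\E_K\cong\E\cong R(K)^*$. \qed

\section{Applications of Theorem \ref{main}}\label{s:app}

\subsection{Floquet eigenfunctions and the Weyl group}

\begin{cor}\label{bij}
The Floquet eigenfunctions of $\B$, up to a factor, correspond bijectively to
the pairs $(K,\gamma)$, where $K\in\K(\La,z)$ and $\gamma$ is an ordering of
the joint eigenvalues of $\sA,\sB$ on $K$. The eigenfunction $\Psi_{K,\gamma}$
lies in $\E_K$, and $\C[T]$ acts on it by evaluation at $\gamma$. These
functions can be normalized so that
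\[
w\Psi_{K,\gamma}=\Psi_{K,w\gamma}\qquad\text{for all } w\in\fS_N.
\]
In particular, the Floquet eigenfunctions with a given eigenvalue of $\B$ form
a single Weyl group orbit, up to factors.
\end{cor}

\begin{proof}
The joint eigenvectors of $\C[T]$ in $R(K)^*$ are the multiples of the ring
homomorphisms $R(K)\to\C$. These homomorphisms are the evaluations at the
orderings $\gamma$.
\end{proof}

If the joint eigenvalues are distinct, then $(K,\gamma)$ is an ordered
$N$-tuple of theta-polynomials, each taken up to a factor. For $N=2$,
$V=(\C^2)^{\ox2m}$, and generic tuples, $\Psi_{K,\gamma}$ is the Bethe
eigenfunction of \cite{TV}. So Corollary \ref{bij} extends their
correspondence, their comparison of the two involutions, and their separation
theorem.

\subsection{Dimensions of the eigenspaces}
The ring of {\it diagonal coinvariants} $DR_k$ is the quotient of
$\C[x_1,y_1,\dots,x_k,y_k]$ by the ideal generated by the $\fS_k$-invariants
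without constant term. Its dual is the space of diagonal harmonics. Haiman
\cite{H2} proved that $\dim DR_k=(k+1)^{k-1}$.

\begin{cor}\label{dims}
Let $K\in\K(\La,z)$. Let $N_1,\dots,N_p$ be the multiplicities of the joint
eigenvalues of $(A,B)=(\sA|_K,\sB|_K)$. Then
\[
N!\ \le\ \dim\E_K\ \le\ N!\prod_{i=1}^p\frac{(N_i+1)^{N_i-1}}{N_i!}
\ \le\ (N+1)^{N-1}.
\]
\begin{enumerate}
\item[(i)] If the centralizer of $(A,B)$ has dimension $N$, then $\E_K$ is the
regular representation of $\fS_N$. This is the case whenever $K$ contains only
finitely many theta-polynomials up to a factor.
\item[(ii)] If $A,B$ are diagonalizable, then the middle inequality is an
equality. If $A,B$ are scalar, then $\E_K\cong DR_N^*$.
\item[(iii)] The Floquet eigenfunctions span $\E_K$ if and only if all $N_i$
equal $1$.
\end{enumerate}
\end{cor}

\begin{proof}
The finite map $\fX\to\fC$ has generic degree $N!$, which gives the lower
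bound. There are $N!/\prod N_i!$ orderings $\gamma$, so (iii) follows from
Corollary \ref{bij}.

Let $R'$ be the ring of the fiber of $T\to T/\fS_N$ through an ordering
$\gamma$. By the proof of Lemma \ref{inv}, $R(K)$ is a quotient of $R'$. The
local factor of $R'$ at $\gamma$ is the quotient of $\cO_{T,\gamma}$ by the
invariants of the stabilizer of $\gamma$ that vanish at $\gamma$. In
logarithmic coordinates it is $\ox_iDR_{N_i}$. This gives the middle
inequality. The number $(k+1)^{k-1}$ counts the parking functions of length
$k$. Shifted shuffles of parking functions are distinct parking functions,
which gives the last inequality.

(i) The differential of $AB-BA$ has rank $N^2-N$, so $\fC$ is smooth at
$(A,B)$. By Step 2 of the proof of Theorem \ref{cyc}, $\C[\fX]$ is locally
free over $\C[\fC]$ near this point. So its fiber is the regular
representation, as at a generic point. If $K$ contains finitely many
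theta-polynomials up to a factor, then the joint eigenspaces in $K$ are lines.
Then $K^*$ has a cyclic vector, and the centralizer has dimension $N$.

(ii) Let $(A,B)$ be the diagonal pair with entries $\gamma$. Suppose that
$g\in\C[T]$ vanishes in $R(K)$. Then $g=\sum u_ig_i$ on $\fX$, with
$u_i\in\mathfrak m_{(A,B)}$ and $g_i\in\C[T]$. Average this identity over the
reductive centralizer of $(A,B)$, and restrict it to the triples
$(\operatorname{diag}\gamma',\gamma')$. The $u_i$ become functions on $T$ that
vanish at $\gamma$ and are invariant under its stabilizer. So $g$ vanishes in
the local factor of $R'$ at $\gamma$. This holds for every ordering, and hence
$R(K)=R'$.
\end{proof}

Every admissible space belongs to some $\K(\La,z)$, and multiplication by an
exponential makes $\nu=0$. Taking for $K$ any $N$-dimensional space of
theta-polynomials of degree $m\ge N$ with common multipliers, we see that the
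bound $(N+1)^{N-1}$ is attained for every $N$.

\begin{ex}
For $N=2$, an eigenspace has dimension $3$ if $A,B$ are scalar, and dimension
$2$ otherwise. Let $V=(\C^2)^{\ox4}$, $z=(0,\frac12,\frac\tau2,
-\frac{1+\tau}2)$, and $K=\langle\theta^2,\theta^2\rho'\rangle$. The Wronskian
of $K$ is proportional to $\prod_s\theta(x-z_s)$, and $A,B$ are scalar. So
$\E_K$ is three-dimensional and contains a single line of Floquet functions.
\end{ex}

\begin{rem}
If $K^*$ has a cyclic vector, it defines a point of the Hilbert scheme of $N$
points on $(\C^\times)^2$, and $R(K)$ is the fiber of the isospectral Hilbert
scheme at that point. If the ideal is monomial in logarithmic coordinates,
then by \cite{H1} the eigenspace $\E_K$ is the corresponding Garsia--Haiman
module.
\end{rem}

\end{document}
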